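\documentclass[prd,secnumarabic,amssymb,nobibnotes,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\ii{{\rm i}}
\def\Re{\,{\rm Re}\,}
\def\Im{\,{\rm Im}\,}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}

\title{Highly damped quasinormal modes of Kerr black holes: the oblate sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical calculations have long indicated that Kerr black holes have highly
damped gravitational quasinormal modes (QNM's) with $l=m=2$ and
$\omega\simeq2\Omega-2\pi\ii T_Hn$, where $\Omega$ and $T_H$ are the angular
velocity and temperature of the horizon. These modes are not described by the
Keshet--Hod formula or by its higher-order corrections. We prove that the
sequence exists for every $0<a<M$. Its distance from $2\Omega-2\pi\ii T_Hn$
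decays exactly as $n^{-2}$, with an oscillating coefficient that we find in
closed form. For scalar, electromagnetic and gravitational fields with $m>0$
we then determine all limit points, modulo $2\pi\ii T_H$, of the co-rotating
modes whose separation constant is $\lambda=O(\omega)$. They fill a half-line,
and there is exactly one isolated point, which belongs to gravitational
perturbations with $m=2$. Finally, we show that for $a<M/2$ the same angular
branch carries a further, counter-rotating sequence. Its spacing is $\pi/2a$,
its real part tends to $-(2a)^{-1}\ln(M/2a)$, and it approaches a sequence of
algebraically special frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The highly damped quasinormal modes (QNM's) of a Schwarzschild black hole are
equally spaced, and their real part tends to $T_H\ln3$ \cite{N,MN}. Hod's
proposal to read the quantum of horizon area from this number \cite{H} led to
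a search for the corresponding limit in rotating black holes.

Berti, Cardoso, Kokkotas and Onozawa \cite{BCKO}, building on \cite{BK},
computed about fifty overtones for several fields and multipoles. Their
gravitational modes with $l=m=2$ were very well described by
\be\label{old}
\omega=2\Omega-\ii\kappa n,\qquad \kappa=2\pi T_H .
\ee
No other case that they examined converged in this way, although the spacing
$\kappa$ appeared whenever $m>0$. They also pointed out a flaw in a
continued-fraction argument \cite{Hod2} for a formula of this type.

Analytical progress came in a different direction. Berti, Cardoso and Yoshida
\cite{BCY} inserted the ``prolate'' asymptotics $A=O(a\omega)$ of the angular
eigenvalue into the radial equation. They found another limit, and concluded
that the convergence to (\ref{old}) was transient. Keshet and Hod \cite{KH} and
Keshet and Neitzke \cite{KN} derived the new limit by complex WKB methods.
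Hatsuda has recently extended it to all orders in $1/n$ \cite{Hat}.

Formula (\ref{old}) has nevertheless survived. Keshet and Ben-Meir \cite{KBM}
found numerically a second asymptotic sector, with at least partly ``oblate''
angular behaviour, whose modes approach the points $m\Omega-\ii\kappa n$.
Arnaudo and Withers \cite{AW} followed the sequence (\ref{old}) up to overtone
250 at two values of $a$. They confirmed that $A\simeq-a^2\omega^2$ along it,
and related the convergence of its mode sum to the point $r=\ii a$; see also
\cite{Mats}. Eigenvalues that grow quadratically at large imaginary frequency
had been found numerically by Vickers and Cook \cite{VC}, who called them
anomalous. Both these eigenvalues and the sector of \cite{KBM} are explicitly
excluded in \cite{Hat}. As far as we know, there has been no proof that the
sequence (\ref{old}) is infinite, and no formula for its corrections.

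In this paper we supply both. Our main result is that, for every $0<a<M$,
\be\label{main}
\omega_n=2\Omega-\ii\kappa n-\frac{3\ii}{32\,a^4\kappa\,n^2}
\left(M^2+4a^2e^{-8a\Omega}e^{4\ii a\kappa n}\right)
+O\!\left(\frac{\ln n}{n^3}\right).
\ee
The mechanism is that these modes are almost algebraically special, and the
correction measures the Starobinsky constant.

The paper is organized as follows. In section \ref{method} we obtain
quantization conditions for the radial and angular equations, with error
bounds. In section \ref{grav} we prove (\ref{main}). In section \ref{other} we
treat all three fields and all $m>0$, and show in what sense gravitational
modes with $m=2$ are unique. In section \ref{special} we find a
counter-rotating sequence which, to our knowledge, is new. We close with a
summary and a list of what remains open.

\section{Analytical method}\label{method}

\subsection{Equations and conventions}

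We use geometrical units and the time dependence $e^{-\ii\omega t}$. We fix
$0<a<M$, the spin weight $s\in\{0,-1,-2\}$ and the integer $m$. Put
\[
\Delta=r^2-2Mr+a^2,\quad r_\pm=M\pm\sqrt{M^2-a^2},\quad
\Omega=\frac{a}{2Mr_+},\quad \kappa=\frac{r_+-r_-}{4Mr_+},\quad
K=(r^2+a^2)\omega-am,\quad c=a\omega .
\]
The Teukolsky equations \cite{T} are
\begin{gather}
\left[(1-x^2)S'\right]'+\left[c^2x^2-2csx+s+A-\frac{(m+sx)^2}{1-x^2}\right]S=0,
\label{ang}\\
\Delta^{-s}\left(\Delta^{s+1}R'\right)'+\left[\frac{K^2-2\ii s(r-M)K}{\Delta}
+4\ii s\omega r-\lambda\right]R=0,\qquad \lambda=A+c^2-2mc .\label{rad}
\end{gather}
By the {\it oblate sector} we mean the regime in which
\be
p=\lambda/2c
\ee
stays bounded as $\Im\omega\to-\infty$. For Keshet--Hod modes $p\simeq c/2$
instead. Throughout, $L$ is an arbitrary fixed bound, and implied constants may
depend on $L,M,a,s,m$. We write $[f,g]=fg'-f'g$.

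With $h=\ii\omega$, the function $\psi=\Delta^{(s+1)/2}R$ obeys
\be\label{Q}
\psi''=Q\psi,\qquad
Q=W^2-\frac{M^2-a^2}{\Delta^2}+\frac{s-2h(2sr+\ii pa)}{\Delta},\qquad
W=\frac{\ii K+s(r-M)}{\Delta}.
\ee
The exponents at $r_+$ are $\frac12\pm\xi$, where
$2\xi=s+\ii(\omega-m\Omega)/\kappa$. The ingoing solution is
$\psi_{\rm in}\sim(r-r_+)^{1/2-\xi}$.

The outgoing solution behaves as $e^{hr}r^{2Mh-s}$. It is defined by
continuation from $\Im\omega>0$, with a cut on the negative imaginary axis. For
$\Im\omega<0$ and $\pm\Re\omega>0$ it is therefore the solution $u^\pm$ that
decays as $r\to-\infty\pm\ii0$, continued to $r>r_+$ through the half-plane
$\pm\Im r>0$. Both $u^\pm$ are holomorphic in all of $\Im\omega<0$.

A QNM is a pair $(\omega,A)$ for which (\ref{ang}) has a solution regular at
$x=\pm1$, and the outgoing solution has zero Wronskian with
$\psi_{\rm in}/\Gamma(1-2\xi)$. The Gamma function removes the poles of
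$\psi_{\rm in}$, and matters only when $2\xi$ is an integer. The spectrum is
invariant under $(m,\omega,A)\to(-m,-\bar\omega,\bar A)$.

\subsection{An exact form of the radial condition}

We use the monodromy at the horizon, as in \cite{MN,KH}. We express it through
cross-ratios of Wronskians of decaying solutions, a device familiar from exact
WKB analysis \cite{GMN}.

At large damping let $v\sim(r-r_+)^{1/2+\xi}$, $w$ and $\zeta$ be the solutions
that are recessive at $r_+$, at $+\infty$ and at $r_-$, respectively. Let
$\zeta^\pm$ be the continuation of $\zeta$ from $(r_-,r_+)$ to $r>r_+$ through
the half-plane $\pm\Im r>0$. Define
\be\label{ab}
\alpha^\pm=\frac{[u^\pm,v]}{[u^\pm,w]},\qquad
\beta^\pm=\frac{[\zeta^\pm,w]}{[v,\zeta^\pm]} .
\ee
We shall see that the denominators and $[v,w]$ do not vanish. Then
$u^\pm\propto v-\alpha^\pm w$ and $\zeta^\pm\propto w+\beta^\pm v$. Each of the
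four products $\alpha\beta$ is independent of normalizations and holomorphic in
$(\omega,p)$.

Suppose that $2\xi$ is not an integer, and write $w=B_1\psi_{\rm in}+B_2v$.
Here $B_1=-[v,w]/2\xi\ne0$. Continuation to $r<r_+$ above or below $r_+$
multiplies $\psi_{\rm in}$ by $e^{\pm\ii\pi(1/2-\xi)}$ and $v$ by
$e^{\pm\ii\pi(1/2+\xi)}$. Both $w+\beta^\pm v$ must turn into multiples of
$\zeta$, so $(B_2+\beta^+)e^{2\pi\ii\xi}=(B_2+\beta^-)e^{-2\pi\ii\xi}$. Hence
\[
e^{2\pi\ii\xi}(w+\beta^+v)-e^{-2\pi\ii\xi}(w+\beta^-v)
=2\ii B_1\sin(2\pi\xi)\,\psi_{\rm in}.
\]
The right-hand side is a nonzero multiple of $\psi_{\rm in}/\Gamma(1-2\xi)$. By
continuity this remains true when $2\xi$ is a positive integer. Since
$[v-\alpha w,w+\beta v]=(1+\alpha\beta)[v,w]$, the radial QNM condition is
{\it exactly}
\be\label{exact}
1+\alpha^\pm\beta^+=e^{(\omega-m\Omega)/T_H}\left(1+\alpha^\pm\beta^-\right)
\qquad\text{for }\pm\Re\omega>0 .
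\ee

\subsection{The radial equation at large damping}

\begin{prop}\label{P1}
As $\Im\omega\to-\infty$, uniformly for $|\Re\omega|\le L$ and $|p|\le L$, the
Wronskians $[u^\pm,w]$, $[v,\zeta^\pm]$ and $[v,w]$ are nonzero, and
\be\label{est}
1+\alpha^\pm\beta^\pm=-e^{-\ii\pi p}\left(1+O(|\omega|^{-1})\right),\qquad
\alpha^+\beta^-=O\!\left(|\omega|^{\Re p}\right).
\ee
\end{prop}

\begin{pf}
{\it 1) Approximate solutions.} Note that $\arg h\to0$. Set
\[
\eta=-\frac{2sr+\ii pa}{r^2+a^2},\qquad \Pi=W+\eta,\qquad
\Psi_\pm=\Pi^{-1/2}\exp\left(\pm\int\Pi\,dr\right).
\]
The residues of $\Pi$ at $r=\pm\ii a$ are $\sigma_\pm=-s\mp p/2$.

We use the Liouville--Green theorem (\cite{Olver}, Chap.~6, Theorem 11.1). Let
$F'=\Pi^{-1/2}(\Pi^{-1/2})''-(Q-\Pi^2)/\Pi$. Suppose that $\pm\Re\int\Pi\,dr$ is
nondecreasing along a path, which may start at a singular point, and that $F$
has variation ${\cal V}$ on it. Then there is a solution
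$\Psi_\pm(1+\epsilon)$, with $\epsilon\to0$ at the start of the path and with
$|\epsilon|$ and $|\epsilon'/\Pi|$ at most $e^{\cal V}-1$.

Write $N=\Delta\Pi=(r^2+a^2)(h+b(r))$. The rational function $b$ is independent
of $h$, vanishes at infinity, and has only poles of order at most two at
$\pm\ii a$. Choose a large constant $\rho$, so that $|b/h|\le1/2$ outside the
discs $D_\pm=\{|r\mp\ii a|\le\rho|h|^{-1/2}\}$. The double poles at $r_\pm$
cancel in $\Pi F'$, leaving
\[
\Pi F'=N^{1/2}(N^{-1/2})''-\frac{\Delta'N'}{2\Delta N}
-\frac{s-2\left(s(r-M)-\ii am\right)\eta}{\Delta}+\eta^2 .
\]
Therefore, outside $D_\pm$,
\be\label{Fb}
F'=O\!\left(\frac{1+|r^2+a^2|^{-3}}{|h|\,(1+|r|)^2}\right),\qquad
\Pi\,dr=h\,(1+b/h)\,dr_*,\qquad dr_*=\frac{r^2+a^2}{\Delta}\,dr .
\ee

{\it 2) The first estimate.} The function $\Re r_*$ tends to $-\infty$ at
$r=-\infty$ and at $r_+$, and to $+\infty$ at $r_-$ and at $r=+\infty$. It is
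monotone on the three real intervals between these points. It is also monotone
on the line $\Im r=Y$, where we fix $Y>a$ so large that $|dr_*/dr-1|\le1/2$. By
(\ref{Fb}) the theorem applies on these four paths, in either direction, with
${\cal V}=O(|h|^{-1})$. The solutions it provides are recessive at the start of
the path, so they are the ones defined above.

Fix the branches of $\Psi_\pm$ on the real axis, indented above $r_\pm$.
Normalize $u^+,v$ to $\Psi_+$ and $w,\zeta^+$ to $\Psi_-$ at their respective
ends. The three real intervals give
\[
[u^+,\zeta^+],\ [v,\zeta^+],\ [v,w]=-2+O(|h|^{-1}).
\]
We compute $[u^+,w]$ on $\Im r=Y$. Passing from left to right along this line,
instead of along the real axis, adds a clockwise loop around $\ii a$. On an
anticlockwise loop $\int\Pi\,dr=2\pi\ii\sigma_+$, and $\Pi$ has winding number
one, like $dr_*/dr$. Thus
$[u^+,w]=-2e^{-2\pi\ii(\sigma_+-1/2)}(1+O(|h|^{-1}))$. The Pl\"ucker identity
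for Wronskians now gives
\[
1+\alpha^+\beta^+=\frac{[u^+,\zeta^+][v,w]}{[u^+,w][v,\zeta^+]}
=e^{2\pi\ii(\sigma_+-1/2)}\left(1+O(|h|^{-1})\right).
\]
In the lower half-plane the loop is reversed, and the same argument gives the
factor $e^{-2\pi\ii(\sigma_--1/2)}$. Both factors equal $-e^{-\ii\pi p}$.

{\it 3) Steepest curves.} In $\Im r>0$ the function $r_*$ has a single critical
point, $\ii a$, which is simple. Four curves of constant $\Im r_*$ leave it.
Along two of them $\Re r_*$ decreases, and along the other two it increases.

They cannot meet the real axis away from $r_\pm$, because the real axis consists
of such curves and contains no critical point. So each one tends to $r_+$, to
$r_-$, or to $\Re r=\pm\infty$ with $\Im r$ bounded. Near these four ends
$\Im r_*$ is strictly monotone in $\arg(r-r_\pm)$ or in $\Im r$, so each end
receives at most one of the curves. Consequently the descending curves end at
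$r_+$ and $-\infty$, and the ascending ones at $r_-$ and $+\infty$. The picture
at $-\ii a$ is the mirror image.

{\it 4) The second estimate.} Follow $u^+$ and $v$ up the two descending curves
as far as $\partial D_+$. By (\ref{Fb}) the theorem applies with
${\cal V}=O(\rho^{-2})$. Let $H=\Re r_*(\ii a)=\Re r_*(-\ii a)$. The residues of
$\Pi$ have bounded imaginary parts, so a change of branch alters $|\Psi_\pm|$
only by a factor bounded above and below. On $\partial D_+$ we have
$|\Pi|\asymp|h|^{1/2}$ and $r_*-r_*(\ii a)=O(|h|^{-1})$. Hence, for $\psi=u^+$
and $\psi=v$, at the point where the curve meets $\partial D_+$,
\[
|\psi|+|h|^{-1/2}|\psi'|=O\!\left(e^{H\Re h}\,|h|^{-1/4-\Re\sigma_+/2}\right).
\]
Inside $D_+$ we have $Q=O(|h|)$, so Gronwall's inequality extends this bound to
the whole disc. It follows that $[u^+,v]=O(e^{2H\Re h}|h|^{-\Re\sigma_+})$.

In the same way, following $w$ and $\zeta^-$ down to $D_-$ gives
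$[\zeta^-,w]=O(e^{-2H\Re h}|h|^{\Re\sigma_-})$. The denominators in (\ref{ab})
are bounded below by step 2, and $\sigma_--\sigma_+=p$.
\end{pf}

If $\Re\omega>0$ and $\Re p<0$, equations (\ref{exact}) and (\ref{est}) combine
into a simple rule, which does not contain $s$:
\be\label{rule}
\omega=m\Omega-\ii\kappa\left(n+\frac12+\frac{\lambda}{4a\omega}\right)
+O\!\left(|\omega|^{-1}+|\omega|^{\Re p}\right),\qquad n\in{\mathbb Z}.
\ee
The estimate is uniform when $\Re p$ is bounded away from zero, and the error
term is holomorphic in $(\omega,p)$.

\subsection{The angular equation at large frequency}

We need the oblate approximation, known for real $c$ \cite{CO}, on a sector that
includes the negative imaginary axis. Define $q$, $k_j$ and $\mu_j$ by
\[
2qc=A+c^2+s+\tfrac12(1+s^2-m^2),\qquad k_{1,2}=\frac{q\mp s}2,\qquad
\mu_{1,2}=\frac{|m\pm s|}2 .
\]
Then $p-q=-m+O(|c|^{-1})$, and this difference does not depend on $A$. Put
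$z_1=2c(1-x)$ and $z_2=2c(1+x)=4c-z_1$, with $\arg z_j=\arg c$ on $-1<x<1$. The
function $U=(1-x^2)^{1/2}S$ satisfies
\be\label{dW}
\frac{d^2U}{dz_1^2}=\left[\frac14+\sum_{j=1}^2\left(-\frac{k_j}{z_j}
+\frac{\mu_j^2-1/4}{z_j^2}\right)\right]U .
\ee

\begin{prop}\label{P2}
Let $-5\pi/8\le\arg c\le\pi/8$, $|q|\le L$, and $\delta=\ln|c|/|c|$. For large
$|c|$ the angular eigenvalues are the roots of
\be\label{angq}
G_1G_2=e^{-4c}(4c)^{2q}\,e^{\ii\pi(q-1-\mu_1-\mu_2)}\,\tilde G_1\tilde G_2 ,
\ee
where $G_j$ and $\tilde G_j$ are holomorphic in $(c,q)$ and, uniformly,
\[
G_j=\frac1{\Gamma(\frac12+\mu_j-k_j)}+O(\delta),\qquad
\tilde G_j=\frac1{\Gamma(\frac12+\mu_j+k_j)}+O(\delta).
\]
Moreover $G_1=0$ if the solution regular at $x=1$ decays as
$z_1\to e^{\ii\pi/4}\infty$.
\end{prop}

\begin{pf}
Let $U_1\sim e^{-z_1/2}z_1^{k_1}z_2^{-k_2}$ be the solution of (\ref{dW}) that
decays as $z_1\to e^{\ii\pi/4}\infty$. Define $U_2$ by exchanging the indices.
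On the whole line $z_1\in e^{\ii\pi/4}{\mathbb R}$ we have
$|z_2|\asymp|c|+|z_1|$.

Write $z=z_1$ and $U_1=e^{-z/2}z^{k_1}z_2^{-k_2}\phi$. Then
$\phi''+2\Theta\phi'+V\phi=0$, with
\[
\Theta=-\frac12+\frac{k_1}z+\frac{k_2}{z_2},\qquad
V=\frac{(k_1-\frac12)^2-\mu_1^2}{z^2}+\frac{2k_1k_2}{zz_2}
+\frac{(k_2+\frac12)^2-\mu_2^2}{z_2^2}.
\]
Along $\arg z=\pi/4$ this is equivalent to
\[
\phi(z)=1-\int_z^\infty{\cal K}(z,z')V(z')\phi(z')\,dz',\qquad
{\cal K}(z,z')=\int_z^{z'}\exp\left(2\int_t^{z'}\Theta\right)dt .
\]
For $|z|$ larger than a constant $t_0$ the exponential is at most
$e^{-|z'-t|/2}$ in modulus. So ${\cal K}$ and $\partial_z{\cal K}$ are bounded,
while $V=O(|z|^{-2})$.

Deleting the terms that contain $z_2$ gives the corresponding equation for the
Whittaker function $W_{k_1,\mu_1}$. This changes ${\cal K}$ and
$\partial_z{\cal K}$ by $O(|c|^{-1})$. It changes $V$ by
$O(|z|^{-1}(|z|+|c|)^{-1})$, whose integral is $O(\delta)$. By Gronwall's
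inequality,
\[
U_1=(4c)^{-k_2}\left[W_{k_1,\mu_1}(z_1)+O(\delta)\right]
\]
at $|z_1|=t_0$, and likewise for the derivative. The same argument on the
opposite ray, $z_1=e^{-\ii\pi}t$ with $\arg t=\pi/4$, gives
\[
U_2=e^{-2c}(4c)^{k_2}e^{\ii\pi k_1}\left[W_{-k_1,\mu_1}(t)+O(\delta)\right].
\]
On $|z_1|\le t_0$ the potential in (\ref{dW}) differs from Whittaker's by a
holomorphic term of size $O(|c|^{-1})$. So these approximations extend around
the circle $|z_1|=t_0$, and $U_1,U_2$ are independent. For the same reason the
regular solution is $P_1=M_{k_1,\mu_1}(z_1)/\Gamma(1+2\mu_1)+O(|c|^{-1})$ there.

Now use $[M_{k,\mu},W_{k,\mu}]=-\Gamma(1+2\mu)/\Gamma(\frac12+\mu-k)$ and
$M_{k,\mu}(e^{-\ii\pi}t)=e^{-\ii\pi(\mu+1/2)}M_{-k,\mu}(t)$ (\cite{DLMF},
Sec.~13.14). The Wronskians with respect to $z_1$ are
\[
[P_1,U_1]=-(4c)^{-k_2}G_1,\qquad
[P_1,U_2]=e^{-2c}(4c)^{k_2}e^{\ii\pi(k_1-\mu_1-1/2)}\tilde G_1 ,
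\]
which defines $G_1$ and $\tilde G_1$ with the stated properties. For the
solution $P_2$ regular at $x=-1$, exchange the indices and reverse both signs.
Finally, $P_1\propto P_2$ exactly when
$[P_1,U_1][P_2,U_2]=[P_1,U_2][P_2,U_1]$. This is (\ref{angq}).
\end{pf}

\section{Gravitational perturbations}\label{grav}

In this section $s=-2$ and $m=2$.

\subsection{Polynomial solutions}

The substitution $\psi=\Delta^{1/2}e^{\int W}y$ turns (\ref{Q}) into
\be\label{yeq}
{\cal L}y\equiv\Delta y''+(2\ii K-\Delta')y'-6hr\,y=\lambda y .
\ee
On monomials,
\[
{\cal L}r^j=2h(j-3)r^{j+1}+j(j-3)r^j+2j\left[\ii a(c-m)-M(j-2)\right]r^{j-1}
+a^2j(j-1)r^{j-2}.
\]
Thus ${\cal L}$ preserves polynomials of degree at most three. Its
characteristic polynomial on this space is the Starobinsky constant \cite{TP},
\be\label{C2}
C^2=D^2+144M^2\omega^2,\qquad
D^2=\left[\lambda(\lambda+2)-12c(c-m)\right]^2-16c(c-m)\lambda^2+96c^2\lambda .
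\ee
When $C^2=0$ the polynomial eigenfunction is the algebraically special solution
of Wald and Chandrasekhar \cite{WC}.

The angular equation has the same structure. Setting
$S=e^{cx}(1+x)^{-2}g$ gives
\be\label{geq}
(1-x^2)g''+\left[2c(1-x^2)+2x-4\right]g'+(\lambda+6cx)g=0 .
\ee
This is (\ref{yeq}) with $M=0$ and $r=-\ii ax$, so it has a polynomial solution
when $D^2=0$.

For bounded $p$ we have $D^2/c^4=16(p^2-1)(p^2-9)+O(|c|^{-1})$. The derivative
of the leading term at $p=-3$ is $-768$. Hence $D^2$ and $C^2$ have simple roots
$p_D$ and $p_C$, both equal to $-3+O(|c|^{-1})$ and holomorphic in $\omega$,
with
\be\label{pCD}
p_C-p_D=\frac{3M^2}{16a^4\omega^2}\left(1+O(|\omega|^{-1})\right).
\ee

\subsection{The $l=m=2$ angular eigenvalue}

\begin{prop}\label{P3}
In the sector of Proposition \ref{P2}, for $\Re c\ge-L$ and large $|c|$, exactly
one eigenvalue has $|q+1|\le1/4$. It is holomorphic in $c$, and
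\be\label{pD}
p=p_D-\frac{3e^{-4c}}{4c^2}\left(1+O(\delta)\right).
\ee
For real positive $c$ it is the lowest eigenvalue, $l=2$.
\end{prop}

\begin{pf}
Here $\mu_1=0$ and $\mu_2=2$. Up to $O(\delta)$,
\[
G_1=\frac1{\Gamma(-\frac{q+1}2)},\qquad G_2=\frac1{\Gamma(\frac{7-q}2)},\qquad
\tilde G_1=\tilde G_2=\frac1{\Gamma(\frac{q+3}2)} .
\]
Let $q_D=-1+O(|c|^{-1})$ be the value of $q$ that corresponds to $p_D$. At $q_D$
the polynomial solution of (\ref{geq}) gives an $S$ that is regular at $x=1$ and
decays like $e^{-z_1/2}$. So $G_1$ vanishes {\it exactly} at $q_D$. By Cauchy's
estimates this is the only zero of $G_1G_2$ in the disc $|q+1|\le1/4$, and
\[
G_1G_2=-\tfrac1{12}(q-q_D)\left(1+O(\delta+|q+1|)\right).
\]
On the disc the right-hand side of (\ref{angq}) is $O(|c|^{-3/2})$. Rouch\'e's
theorem gives exactly one root, which is simple and has $q=-1+O(|c|^{-1})$. At
this root the right-hand side equals $e^{-4c}(4c)^{-2}(1+O(\delta))$. Since
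$p-p_D=q-q_D$, we obtain (\ref{pD}).

For real $c>0$ the Rayleigh quotient of (\ref{ang}) gives $A+s\ge-c^2-4c$, so
every eigenvalue has $q\ge-2$. On $-2\le q\le-5/4$ the left-hand side of
(\ref{angq}) is bounded away from zero, while the right-hand side tends to zero.
So no eigenvalue lies below the one we have found.
\end{pf}

We call this eigenvalue the {\it $l=2$ branch}. It is the continuation of the
$l=2$ eigenvalue from large positive frequencies along arcs $|c|={\rm const}$.
Such labels depend on the path. If they are transported along the imaginary axis
instead, the anomalous sequence with $|s|=|m|=2$ is found numerically to carry
the label $l=3$ \cite{VC,Hat}.

As a check on the sign, (\ref{pD}) gives $D^2\simeq576\,c^2e^{-4c}$. For real $c$
this is positive, as it must be \cite{TC}, and exponentially small. For nearly
imaginary $c$, however, it is comparable to the mass term in (\ref{C2}).
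Combining (\ref{pCD}) and (\ref{pD}), in the strip $|\Re\omega|\le L$ we have
\be\label{eps}
\varepsilon(\omega)\equiv p-p_C=-\frac{3}{16a^4\omega^2}
\left[M^2+4a^2e^{-4a\omega}+O\!\left(\frac{\ln|\omega|}{|\omega|}\right)\right].
\ee

\subsection{$l=m=2$ modes: the asymptotic formula and its correction}

\begin{thm}\label{T1}
Let $0<a<M$ and $L>2\Omega$. At sufficiently large damping, the QNM's of the
$l=2$ branch with $0<\Re\omega<L$ form a single sequence. There is one simple
root $\omega_n$ for each large integer $n$, and it is given by (\ref{main}).
\end{thm}

\begin{pf}
The errors in Proposition \ref{P1} are larger than the correction we want. We
sharpen them by using the exact solution at $p=p_C$. There $y$ is a polynomial,
so $\psi=\Delta^{1/2}e^{\int W}y$ is recessive at $r_+$ and at $-\infty\pm\ii0$.
Hence $u^\pm\propto v$, that is,
\be\label{zero}
\alpha^+=\alpha^-=0\qquad\text{at }p=p_C .
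\ee

Fix $\omega$ and let $p$ vary in the disc $|p+3|\le1$. By (\ref{est}),
$1+\alpha^\pm\beta^\pm=-\exp(-\ii\pi p+e_\pm)$, where $e_\pm$ is holomorphic in
$p$ and $O(|\omega|^{-1})$. By Cauchy's estimates $\partial_pe_\pm$ is also
$O(|\omega|^{-1})$ for $|p+3|\le1/2$. The function $h^{-p}\alpha^+\beta^-$ is
holomorphic and uniformly bounded, and vanishes at $p_C$, so Schwarz's lemma
applies to it. For $p=-3+O(|\omega|^{-1})$ we conclude from (\ref{zero}) that
\be\label{sharp}
1+\alpha^\pm\beta^\pm=\exp\left[-\ii\pi(p-p_C)\left(1+O(|\omega|^{-1})\right)\right],
\qquad
\frac{\alpha^+\beta^-}{p-p_C}=O(|\omega|^{-3}).
\ee

Now put $p$ on the $l=2$ branch and take the logarithm of (\ref{exact}) with the
upper sign. The QNM condition becomes
\be\label{fix}
\omega=2\Omega-\ii\kappa n-\frac{\ii\kappa}2\,\varepsilon(\omega)
\left(1+O(|\omega|^{-1})\right),\qquad n\in{\mathbb Z}.
\ee
The last term is holomorphic and $O(|\omega|^{-2})$ throughout the strip. So
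every solution is close to one of the points $2\Omega-\ii\kappa n$, and by
Rouch\'e's theorem there is exactly one for each large $n$. Substituting
(\ref{eps}), with $\omega=2\Omega-\ii\kappa n+O(n^{-2})$, gives (\ref{main}).
\end{pf}

The coefficient of $n^{-2}$ never vanishes. Indeed $8a\Omega=4r_-/M$ and
$a^2=r_+r_-<2Mr_-$, so
\[
\frac{4a^2}{M^2}\,e^{-8a\Omega}<\frac{8r_-}{M}\,e^{-4r_-/M}\le\frac2e<1 .
\]
The rate $n^{-2}$ is therefore exact. In particular $2\xi$ is not an integer at
$\omega_n$ for large $n$, and these modes do not depend on how $\psi_{\rm in}$ is
regularized. Their real part oscillates about its limit:
\be\label{re}
\Re\omega_n=2\Omega+\frac{3\,e^{-8a\Omega}}{8a^2\kappa\,n^2}\,\sin(4a\kappa n)
+O\!\left(\frac{\ln n}{n^3}\right).
\ee

The correction in (\ref{main}) is small compared with the spacing when
$n\gg M/(a^2\kappa)$, a scale which grows as $4M^2/a^2$ for slow rotation. This
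agrees qualitatively with the slow convergence at small $a$ reported in
\cite{BCKO}.

\section{Scalar, electromagnetic and other gravitational modes}\label{other}

We now ask whether other fields, or other values of $m$, have a similar sequence.
Call a sequence of QNM's {\it co-rotating and oblate} if $m>0$,
$\Im\omega\to-\infty$, $\Re\omega$ is positive and bounded, and $\lambda/\omega$
is bounded. All angular eigenvalues are allowed, so no choice of $l$ is involved.

\begin{thm}\label{T2}
Let $0<a<M$, $s\in\{0,-1,-2\}$ and $m\ge1$. Modulo $\ii\kappa{\mathbb Z}$, the
limit points of co-rotating oblate sequences are exactly the following:

1) the half-line $\nu-\ii\kappa(m+1)/2$, $\nu\ge0$;

2) for $(s,m)=(-2,2)$ only, the isolated point $2\Omega$, which is approached
only through the modes of Theorem \ref{T1}.

\noindent Moreover, for each $\nu>0$ with $\nu\ne m\Omega$ and every large $n$
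there is a QNM with
\be\label{line}
\omega=\nu-\ii\kappa\left(n+\frac{1-m}2\right)+O\!\left(\frac1{\ln n}\right).
\ee
\end{thm}

\begin{pf}
Pass to a subsequence on which $q\to q_*$. In (\ref{angq}) the factor $e^{-4c}$
is bounded above and below, and $|(4c)^{2q}|\asymp|c|^{2\Re q}$.

If $\Re q_*>0$ then $\tilde G_1\tilde G_2\to0$. The zeros of the limiting
functions are at $q=s-|m+s|-1-2j$ and $q=-m-1-2j$, with $j=0,1,\dots$ They are
all negative, so this case cannot occur.

If $\Re q_*<0$ then $G_1G_2\to0$, so that
\[
q_*=s+|m+s|+1+2j\qquad\text{or}\qquad q_*=m-2s+1+2j .
\]
The second value is positive. The first is negative only for $s=-2$, $m=2$,
$j=0$. In that case the eigenvalue is eventually on the $l=2$ branch, by
Proposition \ref{P3}, and Theorem \ref{T1} applies.

There remains $q_*=\ii\tau$ with $\tau$ real. Then $p\to\ii\tau-m$ has negative
real part, and (\ref{rule}) gives
\be\label{tau}
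\omega=m\Omega+\frac{\kappa\tau}2-\ii\kappa\left(n+\frac{1-m}2\right)+o(1).
\ee
The limit lies on the half-line.

Conversely, given $\nu$, put $\tau=2(\nu-m\Omega)/\kappa\ne0$. Let
$p=\ii\tau-m+t/\ln n$, with $t$ in a fixed disc. By Rouch\'e's theorem,
(\ref{rule}) has a unique solution $\omega_n(t)$ for large $n$. It is holomorphic
in $t$ and has the form (\ref{line}).

It remains to satisfy the angular condition. Let $c_n$ be $a$ times the explicit
part of (\ref{line}). Since $q=\ii\tau+t/\ln n+O(1/n)$, we have
\[
e^{-4c}(4c)^{2q}=e^{-4c_n}(4c_n)^{2\ii\tau}\,e^{2t}\,(1+o(1))
\]
uniformly in $t$. The four reciprocal Gamma functions have only real zeros, so
they do not vanish at $q=\ii\tau$. Thus (\ref{angq}) reads
\[
E_ne^{2t}=1+o(1),
\]
where $E_n$ does not depend on $t$, and $|E_n|$ is bounded above and below. The
equation $E_ne^{2t}=1$ has a root $t_n$ that stays bounded as $n\to\infty$. We
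take the disc large enough to contain these roots in its interior. Rouch\'e's
theorem then gives an exact solution $t_n+o(1)$, and this proves (\ref{line}).
The points $\nu=0$ and $\nu=m\Omega$ follow by a diagonal argument.
\end{pf}

So for each of the three fields and each $m>0$ there are sequences with
asymptotic spacing $2\pi T_H$. Their real part can tend to any positive number,
and has no universal value. For even $m$ the half-line lies midway between the
levels $\Im\omega=-\kappa n$. In that case no co-rotating oblate sequence
approaches $m\Omega-\ii\kappa n$, except the one in Theorem \ref{T1}. For odd $m$
these points are approached, but they are not isolated limits. This makes precise
the special role of gravitational modes with $l=m=2$ that was suspected in
\cite{BCKO}.

\section{Algebraically special frequencies and counter-rotating modes}\label{special}

We return to the $l=2$ branch with $s=-2$, $m=2$. By (\ref{C2}) and (\ref{eps}),
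its Starobinsky constant is
\be\label{Cas}
C^2=144\,\omega^2\left[M^2+4a^2e^{-4a\omega}
+O\!\left(\frac{\ln|\omega|}{|\omega|}\right)\right],
\ee
and the last term of (\ref{fix}) equals $\ii\kappa C^2/1536c^4$ to leading order.
It is known that an algebraically special solution can be a QNM when $2\xi$ is an
integer \cite{MVDB,CZ}. Theorem \ref{T1} shows that this survives approximately
when $C^2/c^4$ is small but not zero.

The function $M^2+4a^2e^{-4a\omega}$ has simple zeros at
\be\label{wj}
\omega^{(0)}_j=-\frac1{2a}\ln\frac M{2a}-\frac{\ii\pi(2j+1)}{4a},
\qquad j\in{\mathbb Z}.
\ee
By Rouch\'e's theorem there is an algebraically special frequency within
$O(\ln j/j)$ of $\omega^{(0)}_j$ for each large $j$. On the left of the branch cut
these frequencies attract QNM's.

\begin{thm}\label{T3}
Consider the QNM's of the $l=2$ branch with $-L<\Re\omega<0$, at sufficiently
large damping. If $M/2<a<M$ there are none. If $0<a<M/2$ and
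$L>(2a)^{-1}\ln(M/2a)$, there is exactly one for each large $j$, namely
\be\label{counter}
\tilde\omega_j=-\frac1{2a}\ln\frac M{2a}-\frac{\ii\pi(2j+1)}{4a}
+O\!\left(\frac{\ln j}j\right),
\ee
and there are no others.
\end{thm}

\begin{pf}
We now need (\ref{exact}) with the lower sign. By (\ref{est}) it reads
\be\label{low}
\alpha^-\beta^+=e^{(\omega-2\Omega)/T_H}\left(1+\alpha^-\beta^-\right)-1=O(1).
\ee
By (\ref{zero}), each of the four products $\alpha\beta$ remains holomorphic after
division by $p-p_C$. Divide the identity
\[
(\alpha^-\beta^+)(\alpha^+\beta^-)=(\alpha^+\beta^+)(\alpha^-\beta^-)
\]
by $(p-p_C)^2$, and evaluate it on the $l=2$ branch. By (\ref{sharp}) the
right-hand side tends to $-\pi^2$, while the second factor on the left is
$O(|\omega|^{-3})$. Hence
\[
\alpha^-\beta^+=\varepsilon(\omega)B(\omega),\qquad 1/B=O(|\omega|^{-3}),
\]
with $B$ holomorphic and nonzero. So (\ref{low}) is equivalent to an equation
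$\varepsilon=O(|\omega|^{-3})$ with a holomorphic right-hand side. By (\ref{eps})
this equation is
\[
M^2+4a^2e^{-4a\omega}=O(\ln|\omega|/|\omega|).
\]
The left-hand side is periodic in $\Im\omega$. In the strip $|\Re\omega|\le L$ it
is bounded away from zero outside small fixed discs around the points (\ref{wj}).
Rouch\'e's theorem gives one root within $O(\ln j/j)$ of each such point with $j$
large, and no other roots. These roots are QNM's when they lie in $\Re\omega<0$.
For large $j$ this happens if $a<M/2$, and does not happen if $a>M/2$.
\end{pf}

Equivalently, for $a<M/2$ there are gravitational modes with $m=-2$ whose real
part tends to $(2a)^{-1}\ln(M/2a)$. Their spacing $\pi/2a$ involves neither the
mass nor the temperature of the black hole.

\section{Conclusions}

We have studied the highly damped QNM's of Kerr black holes whose separation
constant $\lambda$ grows at most linearly with the frequency. For each $0<a<M$
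our results can be summarized as follows.

1) Gravitational perturbations with $m=2$ have an infinite sequence with
$\omega_n-(2\Omega-2\pi\ii T_Hn)\to0$. The formula proposed in \cite{BK,BCKO} is
thus a true asymptotic law, which coexists with the Keshet--Hod law on other
angular branches. Its first correction is given by (\ref{main}).

2) For scalar, electromagnetic and gravitational fields with $m>0$, the remaining
co-rotating oblate modes accumulate, modulo $2\pi\ii T_H$, on a whole half-line.
The limit in 1) is the only isolated one.

3) For $a<M/2$ the $l=2$ branch also carries the counter-rotating sequence
(\ref{counter}).

Several questions remain open. Our estimates hold at fixed $a$, and we have not
shown them to be uniform as $a\to0$ or $a\to M$. The integers $n$ and $j$ label
roots at fixed $a$. We have not proved which Schwarzschild modes, if any, turn
into these roots as the rotation increases. At $a=M/2$ our error bound does not
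decide on which side of the cut the roots (\ref{counter}) lie. We have also not
classified the oblate modes with $m\Re\omega\le0$ on other angular branches. For
those one needs the coefficient of the cross term in (\ref{exact}), and not only
a bound on it.

We have performed no numerical calculations. The oscillation (\ref{re}) and the
sequence (\ref{counter}) contain no free parameters, and both could be tested
with Leaver's method \cite{L}, using (\ref{pD}) to select the angular eigenvalue.

\end{document}
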